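\documentclass[11pt]{amsart}
\usepackage{geometry}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\RP}{{\mathbb{RP}}}
\newcommand{\TC}{{\sf TC}}
\newcommand{\Gr}{{\rm Gr}}

\title[Parametrized topological complexity of projective bundles]
{An elementary proof of the sharp upper bound for the parametrized
topological complexity of real projective bundles}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 55M30; Secondary 55R25}

\begin{document}

\begin{abstract}
Parametrized topological complexity measures how many continuous rules are
needed to steer a system whose surroundings may vary \cite{CFW}. Farber, Paul
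and Vandembroucq \cite{FPV} proved that the projectivisation $p:E\to B$ of a
real vector bundle of rank $d+1\ge2$ over a closed $n$-manifold satisfies
$\TC[p:E\to B]\le n+2d-1$. Their argument combines obstruction theory,
Poincar\'e duality and a computation with Stiefel--Whitney classes.
We give a short direct proof which uses no cohomology: one line is turned
into another inside the plane they span, and the planes form a space of
dimension $n+2d-2$. The proof applies to every compact metrizable base of
dimension $n$. For a family of examples it yields explicit optimal motion
planning algorithms.
\end{abstract}

\maketitle

\section{Introduction}

A motion planning algorithm for a mechanical system usually has to be divided
into several continuous rules, and topological complexity \cite{F} records how
many are required. Cohen, Farber and Weinberger \cite{CFW} extended this
invariant to systems that depend on external parameters. Such a system is
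described by a fibration $p:E\to B$, every motion must stay in one fibre, and
the resulting invariant is denoted $\TC[p:E\to B]$.

This paper concerns the case where $E$ is the space of lines in the fibres of a
real vector bundle $\xi$ of rank $d+1\ge 2$ over a base of dimension $n$. The
general dimensional estimate is then $\TC[p:E\to B]\le n+2d$. The main theorem
of Farber, Paul and Vandembroucq \cite[Theorem 27]{FPV} improves it to
\begin{equation}\label{eq:main}
\TC[p:E\to B]\le n+2d-1
\end{equation}
when $B$ is a closed manifold. For $d\ge2$ their proof has three stages.
Schwarz's obstruction theory reduces the problem to the sectional category of
a double cover. A generalisation of a theorem of Berstein, proved with twisted
coefficients and Poincar\'e duality, reduces it further to the vanishing of a
cup power modulo $2$. This power is then computed using the dual
Stiefel--Whitney classes of $\xi$. The case $d=1$ has a separate proof.

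We prove \eqref{eq:main} for all $d\ge1$ by constructing the rules, and none of
these stages is needed. Two distinct lines span a plane, and an orientation of
that plane tells us which way to turn the first line towards the second. The
planes in the fibres of $\xi$ form a space of dimension $n+2d-2$, so they can be
oriented continuously over each of $n+2d-1$ open sets covering this space. One
more rule takes care of pairs of equal lines.

The rules themselves have a history. Turning a line in an oriented plane, with
the acute angle used near the diagonal, is the method of Farber, Tabachnikov
and Yuzvinsky \cite{FTY} for a single projective space. For $d=1$ our argument
is essentially the one given for circle bundles in \cite[Theorem 8]{FPV}. The
closest result for general $d$ is due to Crabb \cite[\S3]{Crabb}. Over a
compact ENR base, he shows that $\TC[p:E\to B]\le k$ if the sum of $k$ copies
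of the line bundle ${\rm Hom}(\ell,\ell')$, over the space of perpendicular
pairs of lines, has a nowhere zero section. That space has dimension $n+2d-1$,
so a dimension count on it gives only $k=n+2d$. The Grassmann bundle of planes
also appears in \cite{Crabb}, in the study of a symmetrised invariant. The
point of the present paper is that counting dimensions on the Grassmann bundle
already proves \eqref{eq:main}. Our proof does not rely on any of the results
just mentioned.

In \S\ref{sec:tc} we fix notation. In \S\ref{sec:bound} we prove
Theorem \ref{thm:main}, which gives \eqref{eq:main} for every compact
metrizable base, and in particular for every finite CW-complex. The proof uses
one classical covering lemma, proved in Appendix \ref{app}.

In \S\ref{sec:ex}, which is not needed for the proof, we write the rules in
coordinates for a family of bundles over $\RP^n$ and show that
\eqref{eq:main} is attained for every $d$. The family contains the bundle over
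the circle with fibre $\RP^{15}$ for which \cite{FPV} found
$\TC[p:E\to B]=30$. For this bundle we obtain an optimal algorithm whose $31$
rules are given by the signs of explicit bilinear forms.

\section{Parametrized topological complexity}\label{sec:tc}

Let $p:E\to B$ be a fibration with path-connected fibres, and let $I=[0,1]$.
Write
$$E^2_B=\{(e,e')\in E\times E;\ p(e)=p(e')\},$$
and let $E^I_B$ be the space of paths $\sigma:I\to E$ such that
$p\circ\sigma$ is constant, with the compact-open topology. Taking end points
defines a map
$$\Pi:E^I_B\to E^2_B,\qquad \Pi(\sigma)=(\sigma(0),\sigma(1)).$$

\begin{definition}[\cite{CFW}]\label{def:tc}
The number $\TC[p:E\to B]$ is the least $k\ge0$ for which $E^2_B$ is a union of
$k+1$ open sets $U_0,\dots,U_k$, each carrying a continuous section
$s_i:U_i\to E^I_B$ of $\Pi$. We call these sections \emph{rules}.
\end{definition}

The following lower bound will be used only in \S\ref{sec:ex}.

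\begin{prop}[see Proposition 7.3 in \cite{CFW}]\label{prop:lower}
If a class $z\in H^\ast(E^2_B;\Z_2)$ restricts to zero on the diagonal and
$z^k\ne0$, then $\TC[p:E\to B]\ge k$.
\end{prop}

\section{The sharp upper bound}\label{sec:bound}

Throughout, $\dim$ denotes covering dimension. For closed manifolds and finite
CW-complexes it is the usual dimension. Our aim is the following statement.

\begin{theorem}\label{thm:main}
Let $B$ be a closed manifold of dimension $n$ or, more generally, a compact
metrizable space with $\dim B=n$. Let $p:E\to B$ be the projectivisation of a
real vector bundle $\xi$ of rank $d+1\ge2$ over $B$. Then
$$\TC[p:E\to B]\le n+2d-1.$$
\end{theorem}

Let $G$ be the space of all $2$-dimensional linear subspaces of the fibres of
$\xi$. It is a locally trivial bundle over $B$ whose fibre is the Grassmannian
$\Gr_2(\R^{d+1})$, a closed manifold of dimension $2d-2$. Let $\gamma$ be the
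tautological rank $2$ vector bundle over $G$; its fibre over a plane $P\in G$
is $P$ itself. We first turn orientations of $\gamma$ into rules, and then
count them.

\begin{prop}\label{prop:rules}
If $G$ is a union of open sets $V_1,\dots,V_k$ over each of which $\gamma$ is
orientable, then $\TC[p:E\to B]\le k$.
\end{prop}

\begin{proof}
Choose a scalar product on $\xi$ and an orientation of $\gamma$ over each
$V_i$. Write $[x]\in E$ for the line through a nonzero vector $x$. Let $S$ be
the space of pairs $(x,y)$ of unit vectors in a common fibre of $\xi$. The map
$$q:S\to E^2_B,\qquad q(x,y)=([x],[y]),$$
is a covering whose fibres are the quadruples $(\pm x,\pm y)$.

If $(x,y)\in S$ and $y\ne-x$, then the segment from $x$ to $y$ misses the
origin, and
\begin{equation}\label{eq:path}
\sigma_{x,y}(t)=[(1-t)x+ty],\qquad t\in I,
\end{equation}
is a path from $[x]$ to $[y]$ in one fibre of $p$. It depends continuously on
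$(x,y)$, and $\sigma_{-x,-y}=\sigma_{x,y}$. For $i=1,\dots,k$ put
\begin{align*}
A_0&=\{(x,y)\in S;\ \langle x,y\rangle>0\},\\
A_i&=\{(x,y)\in S;\ (x,y)\text{ is a positive basis of a plane }P\in V_i\},
\end{align*}
where positivity refers to the orientation chosen over $V_i$. These sets are
open in $S$. For $i\ge1$ this holds because linear independence is an open
condition, the span of an independent pair varies continuously, and the sign of
a basis is locally constant. No $A_i$ contains a pair $(x,-x)$. Moreover, for
every $i=0,\dots,k$,
\begin{equation}\label{eq:signs}
(x,y)\in A_i\quad\Longrightarrow\quad
(-x,-y)\in A_i,\quad (x,-y)\notin A_i,\quad (-x,y)\notin A_i.
\end{equation}

Since $q$ is an open map, the set $U_i=q(A_i)$ is open and $q:A_i\to U_i$ is a
quotient map. By \eqref{eq:signs} its fibres have the form
$\{(x,y),(-x,-y)\}$. Hence
$$s_i([x],[y])=\sigma_{x,y},\qquad (x,y)\in A_i,$$
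is a well-defined continuous section of $\Pi$ over $U_i$.

It remains to see that $U_0,\dots,U_k$ cover $E^2_B$. Let $(x,y)\in S$. If
$[x]=[y]$, then $q(x,y)=q(x,x)\in U_0$. Otherwise $x$ and $y$ span a plane,
which belongs to some $V_i$. One of the bases $(x,y)$ and $(x,-y)$ is positive,
so $q(x,y)=q(x,-y)\in U_i$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
We have $\dim G\le n+2d-2$. Indeed, if $B$ is a closed manifold, then $G$ is a
closed manifold of this dimension. In general $G$ is a finite union of closed
sets homeomorphic to $K\times\Gr_2(\R^{d+1})$ with $K\subset B$ closed, and
the standard inequalities \eqref{eq:dim} apply. By Lemma \ref{lm:cover}, the
space $G$ is a union of $n+2d-1$ open sets over each of which $\gamma$ is
trivial, and hence orientable. Now apply Proposition \ref{prop:rules}.
\end{proof}

\section{Examples}\label{sec:ex}

\subsection{}\label{sec:explicit}
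Let $B=\RP^n$ and $\xi=\eta\oplus\epsilon^d$, where $\eta$ is the tautological
line bundle and $\epsilon^d$ is trivial of rank $d\ge1$. Each fibre of $\xi$ is
a subspace $\lambda\oplus\R^d$ of $\R^{n+1}\oplus\R^d$, where $\lambda$ is a
line in $\R^{n+1}$. Number the coordinates $0,1,\dots,n+d$ and consider the
following skew-symmetric version of the classical multiplication of
polynomials:
$$\omega_r(x,y)=\sum_{i<j,\ i+j=r}(x_iy_j-x_jy_i),
\qquad n+1\le r\le 2n+2d-1.$$
There are $n+2d-1$ of these forms. The set $\{P\in G;\ \omega_r|_P\ne0\}$ is
open, and $\omega_r$ orients $\gamma$ over it.

These sets cover $G$. To see this, take a basis $x,y$ of a plane
$P\subset\lambda\oplus\R^d$ in echelon form, so that the first nonzero
coordinates $x_a$ and $y_b$ satisfy $a<b$. The projections of $x$ and $y$ to
$\R^{n+1}$ both lie in $\lambda$, which forces $b\ge n+1$. Thus
$n+1\le a+b\le 2n+2d-1$, and $\omega_{a+b}(x,y)=x_ay_b\ne0$.

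The proof of Proposition \ref{prop:rules} therefore gives the following
algorithm with $n+2d$ rules. Given two lines $[x]$ and $[y]$, pick a nonzero
number among $\langle x,y\rangle$ and the $\omega_r(x,y)$. Replace $y$ by $-y$
if that number is negative, and follow the path \eqref{eq:path}.

\subsection{}
The algorithm of \S\ref{sec:explicit} is optimal whenever
$\binom{n+2d-1}{d-1}$ is odd. The computation below extends those made in
\cite[\S4 and \S6]{FPV} for $d=1$, for $n=d=2$ and for $n=1$.

Let $u$ and $v$ be the first Stiefel--Whitney classes of the two tautological
line bundles over $E^2_B$, and let $\beta=w_1(\eta)$. The total
Stiefel--Whitney class of $\xi$ is $1+\beta$, so the projective bundle theorem
\cite{Hu}, applied twice, gives
$$H^\ast(E^2_B;\Z_2)=
\Z_2[\beta,u,v]/(\beta^{n+1},\ u^{d+1}+\beta u^d,\ v^{d+1}+\beta v^d).$$
The monomials $\beta^hu^iv^j$ with $h\le n$ and $i,j\le d$ form a basis. In the
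expansion of $(u+v)^{n+2d-1}$, only the term $u^{d-1}v^{n+d}$ reduces to the
basis element $\beta^nu^{d-1}v^d$, and its coefficient is
$\binom{n+2d-1}{d-1}$. The class $u+v$ restricts to zero on the diagonal. If
the coefficient is odd, Proposition \ref{prop:lower} and
Theorem \ref{thm:main} therefore give
$$\TC[p:E\to B]=n+2d-1.$$
The coefficient is odd whenever $n+2d$ is a power of $2$, so for every $d\ge1$
the bound is attained for infinitely many $n$. It is also odd for $n=1$ and
$d=15$, which is the example mentioned in the introduction.

\begin{remark}
The classes $u$ and $v$ are defined for any bundle as in
Theorem \ref{thm:main}. That theorem and Proposition \ref{prop:lower} imply
$(u+v)^{n+2d}=0$. This identity is \cite[Theorem 32]{FPV}, the computation on
which the original proof rests; here it is a consequence of the bound.
\end{remark}

\appendix
\section{Trivialising covers and dimension}\label{app}

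For a compact metrizable space $Y$, the inequality $\dim Y\le m$ means that
every open cover has a finite open refinement in which each point lies in at
most $m+1$ sets. A closed topological $m$-manifold has dimension $m$, and so
does a finite CW-complex whose top cells have dimension $m$. Dimension does not
increase on passing to a closed subset, and for nonempty compact metrizable
spaces
\begin{equation}\label{eq:dim}
\dim(X\cup Y)\le\max(\dim X,\dim Y),\qquad
\dim(X\times Y)\le\dim X+\dim Y,
\end{equation}
where the union is taken in a common metrizable space. For these facts see
\cite[Chapters III--V]{HW}.

The next lemma is classical. Its proof is Milnor's construction, see
\cite[Lemma 5.9]{MS}.

\begin{lemma}\label{lm:cover}
Let $\gamma$ be a vector bundle over a compact metrizable space $Y$ with
$\dim Y\le m$. Then $Y$ is a union of $m+1$ open sets over each of which
$\gamma$ is trivial.
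\end{lemma}

\begin{proof}
Choose a finite open cover $\{O_j\}_{j\in J}$ such that $\gamma$ is trivial over
each $O_j$ and each point lies in at most $m+1$ of these sets. Let $\{f_j\}$ be
a subordinate partition of unity. For a nonempty subset $T\subset J$ put
$$W_T=\{y\in Y;\ f_i(y)>0\text{ and }f_i(y)>f_j(y)
\text{ for all }i\in T,\ j\in J\setminus T\}.$$
This set is open and lies in $O_i$ for any $i\in T$, so $\gamma$ is trivial over
it. If $T\ne T'$ have the same cardinality, pick $i\in T\setminus T'$ and
$j\in T'\setminus T$. Then $f_i>f_j$ on $W_T$ and $f_j>f_i$ on $W_{T'}$, so
these two sets are disjoint. Hence $\gamma$ is trivial over
$$V_r=\bigsqcup_{|T|=r}W_T,\qquad r=1,\dots,m+1.$$
Finally, a point $y$ belongs to $W_T$ for $T=\{j;\ f_j(y)>0\}$, and this set
satisfies $1\le|T|\le m+1$.
\end{proof}

\end{document}
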